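\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{props}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{thmtype}{Theorem \ref{thm:type}}
\newtheorem*{thmoptimal}{Theorems \ref{thm:convex} and \ref{thm:rate}}
\newtheorem*{thmsub}{Theorem \ref{thm:sub}}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\mathsf{h}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Optimal type criteria for twisted sums]{Optimal type criteria for twisted sums induced by complex interpolation}
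\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X_0,X_1)$ be any couple of Banach spaces and suppose that the twisted sum induced by complex interpolation at $\theta$ is trivial. We show that $X_\theta$ has every type that occurs in the scale. If $X_\theta$ attains its type index, we show that near $\theta$ the index varies by at most $2^{-(1/2-o(1))\log_2^2|t-\theta|}$. Both results are optimal: every convex function with values in $[1/2,1]$ is the reciprocal type index of a scale that splits at all its interior minimum points, and the constant $1/2$ in the exponent is exact. We also give a sharp criterion for nontriviality on subspaces, valid for families, and analogous criteria in terms of cotype.
\end{abstract}

\maketitle

\section{Introduction}

An extension of a Banach space $X$ by itself is an exact sequence
\[
0\longrightarrow X\longrightarrow Y\longrightarrow X\longrightarrow 0 .
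\]
It is \emph{trivial} if the quotient map has a bounded linear right inverse, and \emph{singular} if the quotient map is strictly singular. The first nontrivial extensions of a Hilbert space were found by Enflo, Lindenstrauss and Pisier \cite{ELP} and by Kalton and Peck \cite{KP}. Rochberg and Weiss \cite{RW} showed that complex interpolation attaches an extension $dX_\theta$ to each space $X_\theta$ of a scale. One would like to read off from the geometry of the scale whether this extension is trivial or singular.

For couples of superreflexive K\"othe spaces, triviality is understood through the work of Kalton \cite{Ka} and of Castillo, Corr\^ea, Ferenczi and Gonz\'alez \cite{CCFG}. Criteria for singularity in the presence of a lattice structure or a basis are in \cite{CFG}. Corr\^ea \cite{Co} dispensed with such structure by using Rademacher type. Write $p_X$ for the supremum of the types of $X$ and $q_X$ for the infimum of its cotypes. For a couple, \cite[Theorem 2.14]{Co} assumes that $X_j$ has type $p_j=p_{X_j}$ for $j=0,1$, and that $p_0\ne p_1$. It concludes that $dX_\theta$ is nontrivial on every infinite dimensional closed subspace $W$ with
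\begin{equation}\label{eq:extremal}
\frac1{p_W}=\frac{1-\theta}{p_0}+\frac{\theta}{p_1}.
\end{equation}
The theorem is proved for families. A cotype version for couples \cite[Theorem 3.4]{Co} gives nontriviality on the whole space, under additional assumptions. Related estimates for the type $2$ constants of derived spaces are used in \cite{Su,MS}.

The function $t\mapsto 1/p_{X_t}$ is convex, so \eqref{eq:extremal} confines Corr\^ea's theorem to scales on which this function is affine. Here we determine what the function says about triviality in general.

The paper is organized as follows. The rest of the Introduction collects the background. Section \ref{sec:type} deals with type, and its main result has no hypothesis on the couple.

\begin{thmtype}
Let $(X_0,X_1)$ be a compatible couple, let $0<\theta<1$, and suppose that $dX_\theta$ is trivial.

\textit{a)} If some $X_t$, $0\le t\le1$, has type $p$, then $X_\theta$ has type $p$. In particular $p_{X_\theta}=\max_t p_{X_t}$.

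\textit{b)} If $X_\theta$ has type $p$, then
\[
\frac1{p_{X_t}}\le\frac1p+2^{-(\frac12-o(1))\log_2^2|t-\theta|}\qquad(t\to\theta).
\]
\end{thmtype}

For subspaces we replace \eqref{eq:extremal} by a local condition, which applies to families as well.

\begin{thmsub}
Let $(X_z)$ be an analytic family and $1\le p<2$. Suppose that $z_m\to z_0$, that $X_{z_m}$ has type $p_m>p$ with constant $K_m$, and that
\[
K_m|z_m-z_0|^2=o(p_m-p).
\]
Then $dX_{z_0}$ is nontrivial on every infinite dimensional closed subspace $W$ with $p_W\le p$.
\end{thmsub}

This contains \cite[Theorem 2.14]{Co}, where $K_m$ is bounded and $p_m-p$ is of order $|z_m-z_0|$. Section \ref{sec:cotype} gives the cotype versions of both theorems, including a criterion for singularity.

Part \textit{b)} above suggests that triviality might force $p_{X_t}$ to be constant near $\theta$. In Section \ref{sec:examples} we show that it does not, and that Theorem \ref{thm:type} is optimal.

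\begin{thmoptimal}
\textit{a)} For every convex $\varphi:[0,1]\to[\frac12,1]$ there is a regular couple such that $1/p_{X_t}=\varphi(t)$ for all $t$, and $dX_\theta$ is trivial at every $\theta\in(0,1)$ where $\varphi$ attains its minimum.

\textit{b)} For every $\theta\in(0,1)$ there is a regular couple such that $X_\theta$ is isomorphic to $\ell_2$, $dX_\theta$ is trivial, and
\[
\frac1{p_{X_t}}=\frac12+2^{-(\frac12+o(1))\log_2^2|t-\theta|}\qquad(t\to\theta).
\]
\end{thmoptimal}

Thus the function $t\mapsto p_{X_t}$ forces $dX_\theta$ to be nontrivial if and only if $\theta$ is not one of its maximum points. We also show that $o$ cannot be replaced by $O$ in Theorem \ref{thm:sub}. In Section \ref{sec:final} we settle a point left open in \cite[Section 5]{Co}.

\subsection{Analytic families and their extensions}

Spaces are complex, and $C$ denotes a constant that may change from line to line. Let $\St=\{0<\re z<1\}$, and let $\psi_w$ be a conformal map of $\St$ onto the unit disk with $\psi_w(w)=0$. Following \cite{KM}, a Banach space $\F$ of analytic functions from $\St$ to a Banach space is \emph{admissible} if evaluations are bounded and if, for all $w$ and all analytic $f$, we have $f\in\F$ exactly when $\psi_wf\in\F$, with equal norms. The interpolation families of \cite{Co} give admissible spaces under the standing assumption made there \cite[Proposition 1.5]{Co}.

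The \emph{analytic family} of $\F$ consists of the spaces $X_z=\{f(z):f\in\F\}$ with the quotient norms $\|\cdot\|_z$. The \emph{derived space} $dX_w=\{(f(w),f'(w)):f\in\F\}$ also carries the quotient norm. It is an extension of $X_w$ by itself, with embedding $y\mapsto(0,y)$ and quotient map $(x,y)\mapsto x$; see \cite{KM,CCFG}. It is \emph{trivial on} a closed subspace $W\subset X_w$ if the quotient map has a bounded linear right inverse over $W$. It is singular exactly when it is trivial on no infinite dimensional $W$.

The first estimate below is the usual consequence of the Schwarz lemma; compare \cite{KO}.

\begin{lemma}\label{lem:lift}
Suppose that $dX_w$ is trivial on $W$. There are $K\ge1$ and an odd map $\Phi:W\to\F$ such that $\Phi x(w)=x$, $\|\Phi x\|\le K\|x\|$, and $(\Phi x)'(w)$ is linear in $x$. For $z\in\St$ and $\rho=|\psi_w(z)|$ we have
\begin{equation}\label{eq:first}
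\big|\,\|\Phi x(z)\|_z-\|x\|\,\big|\le2K\rho\|x\|,
\end{equation}
and, whenever $x=\sum a_ix_i$ is a finite sum in $W$,
\begin{equation}\label{eq:second}
\Big\|\Phi x(z)-\sum a_i\Phi x_i(z)\Big\|_z\le K\rho^2\Big(\|x\|+\sum|a_i|\,\|x_i\|\Big).
\end{equation}
\end{lemma}

\begin{proof}
Compose the right inverse with a bounded homogeneous selection for the quotient map $\F\to dX_w$. If $f\in\F$ vanishes to order $k$ at $w$, then division by $\psi_w^k$ gives $\|f(z)\|_z\le\rho^k\|f\|$. The case $k=2$ is \eqref{eq:second}. If $g(w)=f(w)$, the case $k=1$ gives $\|f(z)\|_z\le\|g\|+\rho\|f-g\|$. Hence $\|f(z)\|_z\le\|f(w)\|_w+2\rho\|f\|$. Exchanging $z$ and $w$ completes the proof of \eqref{eq:first}.
\end{proof}

\subsection{Interpolation of couples}

For a compatible couple $(X_0,X_1)$ we use Calder\'on's space $\F$. Its elements are the bounded continuous functions $\overline\St\to X_0+X_1$ that are analytic in $\St$, and bounded and continuous into $X_j$ on the line $\re z=j$. This space is admissible and invariant under vertical translations.

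The couple is \emph{regular} if $X_0\cap X_1$ is dense in both spaces. Replacing $X_j$ by the closure of $X_0\cap X_1$ does not change $\F$, and type and cotype pass to subspaces. We may therefore assume regularity in all proofs. We use the following facts from \cite[Chapters 4 and 5]{BL} and \cite{Cw}.

\begin{enumerate}
\item[(I1)] $[X_s,X_t]_\eta=X_{(1-\eta)s+\eta t}$ isometrically, and elements of $\F$ restrict to Calder\'on functions on substrips. Hence $|f|_t:=\sup_y\|f(t+iy)\|_t$ is log-convex in $t$, and so is the norm of an operator between two scales.
\item[(I2)] Interpolation commutes isometrically with $L_2(\cdot)$ and with finite $\ell_a$-sums, also when $a$ varies.
\item[(I3)] Given $w\in\St$ and $x\in X_w$, there is a linear map $\Lambda:\F\to H^\infty(\St)$ such that $|\Lambda f(z)|\le2\|f(z)\|_z$ for all $z$, and $\Lambda f(w)=\|x\|$ whenever $f(w)=x$.
\end{enumerate}
Fact (I3) is a form of the duality theorem $X_\theta^*=[X_0^*,X_1^*]^\theta$: write a norming functional of $x$ as $G'(w)$ with $\|G\|\le2$, and put $\Lambda f=\langle f,G'\rangle$.

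\subsection{Type and cotype}

Let $(\eps_i)$ be independent random signs. A space $X$ has \emph{type} $p$ with constant $K$ if $\E\|\sum\eps_ix_i\|\le K(\sum\|x_i\|^p)^{1/p}$ for all finite families. It has \emph{cotype} $q$ if $(\sum\|x_i\|^q)^{1/q}\le K\E\|\sum\eps_ix_i\|$ for some $K$. As in \cite{Co}, we put
\[
\beta_n(X)=\sup\Big\{\E\Big\|\sum_{i=1}^n\eps_ix_i\Big\|:\|x_i\|\le1\Big\}.
\]
Type $p$ with constant $K$ gives $\beta_n(X)\le Kn^{1/p}$.

Let $p'$ be the exponent conjugate to $p$. The type $p$ constant of $X$ for $n$ vectors is the norm of a scalar matrix from $\ell_p^n(X)$ to $\ell_1^{2^n}(X)$. That of $X^*$ is the norm of the transposed matrix from $\ell_\infty^{2^n}(X)$ to $\ell_{p'}^n(X)$. By (I1) and (I2), the types of the spaces $X_t$ interpolate, with their constants, and so do the types of their duals.

By the Maurey--Pisier theorem \cite{MP}, if $W$ is infinite dimensional and $r\in\{p_W,q_W\}$, then for each $n$ there are $x_1,\dots,x_n\in W$ with
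\begin{equation}\label{eq:MP}
\tfrac12\|a\|_r\le\Big\|\sum a_ix_i\Big\|\le\|a\|_r\qquad(a\in\R^n).
\end{equation}
If $X^*$ has type $q'$, then $X$ has cotype $q$. By Pisier's theorem \cite{Pi}, the converse holds when $X$ is \emph{B-convex}, that is, when $p_X>1$.

\section{Type and extensions induced by interpolation}\label{sec:type}

\subsection{Subspaces}

We begin with a dyadic telescoping argument of the kind used for three-space problems in \cite{ELP}.

\begin{lemma}\label{lem:series}
Let $(X_z)$ be an analytic family, and suppose that $dX_{z_0}$ is trivial on an infinite dimensional subspace $W$. There is $c>0$ such that, for all $z\ne z_0$ near $z_0$,
\[
\sum_{k\ge0}2^{-k/p_W}\beta_{2^k}(X_z)\ge\frac{c}{|z-z_0|^2}.
\]
\end{lemma}

\begin{proof}
Take $\Phi,K,\rho$ from Lemma \ref{lem:lift}, and assume that $\rho\le1/(4K)$. Let $r=p_W$ and $n=2^m$, and take $x_1,\dots,x_n$ as in \eqref{eq:MP}. For a dyadic interval $I\subset\{1,\dots,n\}$, with halves $I'$ and $I''$ when $|I|>1$, put
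\begin{equation}\label{eq:tree}
u_I=\Phi\Big(|I|^{-1/r}\sum_{i\in I}\eps_ix_i\Big)(z),\qquad d_I=u_I-2^{-1/r}(u_{I'}+u_{I''}).
\end{equation}
By \eqref{eq:first} and \eqref{eq:second},
\begin{equation}\label{eq:treebounds}
\tfrac14\le\|u_I\|_z\le K,\qquad\|d_I\|_z\le3K\rho^2 .
\end{equation}
We have
\[
u_{\{1,\dots,n\}}=2^{-m/r}\sum_{|I|=1}u_I+\sum_{k=0}^{m-1}2^{-k/r}\sum_{|I|=2^{m-k}}d_I .
\]
In each sum over $I$ the terms are independent, and they are symmetric because $\Phi$ is odd. Taking expectations of norms gives
\[
\tfrac14\le K2^{-m/r}\beta_{2^m}(X_z)+3K\rho^2\sum_{k<m}2^{-k/r}\beta_{2^k}(X_z).
\]
If the series in the statement converges, the first term tends to $0$ as $m\to\infty$. Since $\rho\le C|z-z_0|$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:sub}
Let $(X_z)$ be an analytic family and $1\le p<2$. Suppose that $z_m\to z_0$, that $X_{z_m}$ has type $p_m>p$ with constant $K_m$, and that $K_m|z_m-z_0|^2=o(p_m-p)$. Then $dX_{z_0}$ is nontrivial on every infinite dimensional closed subspace $W$ with $p_W\le p$.
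\end{theorem}

\begin{proof}
If such a $W$ exists, then $z_m\ne z_0$. At $z=z_m$ the series of Lemma \ref{lem:series} is at most
\[
K_m\sum_k2^{k(1/p_m-1/p)}\le \frac{CK_m}{p_m-p}=o(|z_m-z_0|^{-2}).\qedhere
\]
\end{proof}

For the families of \cite[Theorem 2.14]{Co}, Proposition 2.2 of that paper says that $X_z$ has type $p(z)$ with a uniform constant, where $1/p(z)$ is a nonconstant affine function of $\re z$. Theorem \ref{thm:sub} therefore applies. Interpolating between $X_\theta$ and $X_t$ gives the following in the same way.

\begin{corollary}\label{cor:sub}
Let $(X_0,X_1)$ be a compatible couple. Suppose that $X_\theta$ has type $p$ and that some $X_t$, $0\le t\le 1$, has a type larger than $p$. Then $dX_\theta$ is nontrivial on every infinite dimensional closed subspace $W$ with $p_W=p$. It is singular if all such subspaces satisfy $p_W=p$.
\end{corollary}

\subsection{Matrix inequalities}

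The next lemma differentiates a norm along the scale, as is done for single vectors in \cite{CCFG}.

\begin{lemma}\label{lem:matrix}
Let $(X_0,X_1)$ be a regular couple with $dX_\theta$ trivial. There is $C$ with the following property. For every nonzero scalar matrix $A$ and all $a,b\in[1,\infty]$, the function $N(t)=\|A:\ell_a^n(X_t)\to\ell_b^m(X_t)\|$ satisfies $N(\theta)\le CN(t)$ for $0\le t\le1$.
\end{lemma}

\begin{proof}
Apply $\Phi$ coordinatewise, and let $\rho=|\psi_\theta(s)|$ be small. For a unit vector $x\in\ell_a^n(X_\theta)$, estimates \eqref{eq:first} and \eqref{eq:second} give
\[
(1+2K\rho)N(s)\ge\|A\,\Phi x(s)\|\ge\|\Phi(Ax)(s)\|-C_A\rho^2\ge(1-2K\rho)\|Ax\|-C_A\rho^2,
\]
where $C_A$ does not depend on $x$ or $s$. Hence $N(s)\ge(1-4K\rho)N(\theta)-C_A\rho^2$. Put $\gamma=4K|\psi_\theta'(\theta)|$. At $\theta$, the convex function $\log N$ has right derivative at least $-\gamma$ and left derivative at most $\gamma$. So $N(t)\ge e^{-\gamma}N(\theta)$.
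\end{proof}

\subsection{Power bounded operators}\label{sec:power}

In this subsection we rescale the strip to $|\re z|\le1$. Let $(Z_t)_{-1\le t\le1}$ be the scale of a regular couple, with Calder\'on space $\F$. Let $T$ be an operator on the couple such that
\begin{equation}\label{eq:power}
K:=\sup_{j\ge0}\|T^j:dZ_0\to dZ_0\|<\infty .
\end{equation}
We shall bound the spectral radius of $T$ on $Z_t$ for small $t$.

Write $|f|=|f|_0$ and $J(f)=\sup_y\|(f(iy),f'(iy))\|_{dZ_0}$. Then
\[
|f|\le J(f)\le\|f\|,\qquad |T^jf|\le K|f|,\qquad J(T^jf)\le K\|f\|.
\]
For real $k\ge0$ and integers $j\ge1$, define
\begin{gather*}
a_k(f)=\inf_{g\in\F}\big(|f-g|+e^{-k}\|g\|\big),\qquad b_k(f)=\max\{|f|,e^{-k}\|f\|\},\\
\omega_j(k)=\sup\{a_k(T^if):\|f\|\le1,\ 0\le i\le j\}.
\end{gather*}
Both $a_k$ and $b_k$ are norms, they decrease with $k$, and $a_k(f)\le|f|$. The number $a_k(f)$ plays the role of the error of approximation by functions of exponential type $k$. Our first lemma adapts the classical smoothing of Jackson and de la Vall\'ee Poussin to this setting.

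\begin{lemma}\label{lem:smooth}
Let $d\ge1$, $\kappa\ge2d$ and $f\in\F$. There is $g\in\F$ such that:
\begin{enumerate}
\item $b_{\kappa+2d}(g)\le2(\kappa/d)|f|$;
\item $a_{k+\kappa+2d}(T^ig)\le4(\kappa/d)\,\omega_j(k)|f|$ whenever $k\ge0$ and $0\le i\le j$;
\item $|f-g|\le4|f|/d+2e^{2d-\kappa}\|f\|$;
\item $|f-g|\le6J(f)/d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let
\[
\chi(\zeta)=\frac{\sin\kappa\zeta}{\pi\zeta}\Big(\frac{\sin d\zeta}{d\zeta}\Big)^2 .
\]
The squared factor has integral $\pi/d$ and spectrum in $[-2d,2d]$. Therefore, integrating over $\R$,
\[
\int\chi=1,\quad\int|\chi|\le\frac\kappa d,\quad\int|x\chi(x)|\,dx\le\frac1d,\quad\int|\chi(x\pm i)|\,dx\le e^{\kappa+2d}.
\]
If $v$ is bounded and analytic on $|\im\zeta|<1$, then
\begin{equation}\label{eq:residue}
\Big|v(0)-\int\chi v\Big|\le e^{2d-\kappa}\sup|v|.
\end{equation}
To see this, lower the contour towards $\im\zeta=-1$ and write $\sin\kappa\zeta$ in terms of exponentials. Then raise the term containing $e^{i\kappa\zeta}$ towards $\im\zeta=1$. The residue at $0$ contributes $v(0)$, and each of the two remaining integrals is at most $e^{2d-\kappa}\sup|v|/\pi$ in the limit.

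For a bounded strongly measurable map $y\mapsto h_y\in\F$, put
\[
(\chi\star h)(z)=\int\chi(-iz-y)\,h_y(z-iy)\,dy .
\]
By dominated convergence $\chi\star h\in\F$, and
\begin{equation}\label{eq:star}
|\chi\star h|\le\frac\kappa d\sup_y|h_y|,\qquad\|\chi\star h\|\le e^{\kappa+2d}\sup_y\|h_y\|.
\end{equation}
The map $y\mapsto f(iy)\in Z_0$ is continuous. By the Bartle--Graves theorem, there is a continuous map $y\mapsto h_y$ with $h_y(0)=f(iy)$ and $\|h_y\|\le2|f|$. Set $g=\chi\star h$. Then (1) follows from \eqref{eq:star}.

For (2), note that $T^ig=\chi\star(T^ih)$ and $a_k(T^ih_y)\le2\omega_j(k)|f|$. By continuity, almost optimal approximants $g_y$ for $a_k(T^ih_y)$ can be chosen piecewise constant in $y$. Apply the first estimate in \eqref{eq:star} to $(T^ih_y-g_y)_y$ and the second to $(g_y)_y$.

Finally, fix $x\in\R$. Take $\Lambda$ from (I3) for the vector $(f-g)(ix)$ at the point $ix$, and let $u=\Lambda f$. The function $\Lambda\big(h_y(\cdot-iy)\big)$ takes the value $u(iy)$ at $iy$ and is bounded by $4|f|$. By Cauchy's estimate it is $4|f|$-Lipschitz on the imaginary axis. Hence
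\[
\|(f-g)(ix)\|_0\le\Big|u(ix)-\int\chi(x-y)u(iy)\,dy\Big|+\frac{4|f|}d .
\]
Together with \eqref{eq:residue} this gives (3). If $f-f_1$ vanishes to second order at $iy$, then so does $\Lambda(f-f_1)$, and thus $|u'(iy)|\le2\|f_1\|$. Therefore $|u'(iy)|\le2J(f)$. The first term on the right is then at most $2J(f)/d$, which gives (4).
\end{proof}

Apply (1) and (4) to $T^if$, with $d=k/5$ and $\kappa=2d$ when $k\ge5$. We obtain, uniformly in $j$,
\begin{equation}\label{eq:jackson}
\omega_j(k)\le\min\{K,C/k\}.
\end{equation}
In the next two lemmas $\ell=k/\log^2k$.

\begin{lemma}\label{lem:band}
If $k$ is large enough, then for all $0\le k_1\le k$, $k_2\ge0$, $0\le i\le j$ and $g\in\F$,
\[
a_{k_1+k_2+\ell}(T^ig)\le\big(\omega_j(k_2)\log^6k+K2^{-\log^3k}\big)\,b_{k_1}(g).
\]
\end{lemma}

\begin{proof}
Let $n=\lceil\log^3k\rceil$ and $d=\ell/(6n)$. Suppose that $b_r(f)\le1$, where $0\le r\le k+\ell-6d$. Let $\tilde f$ be given by Lemma \ref{lem:smooth} with $\kappa=r+3d$. Then $\kappa/d\le24\log^5k$. For large $k$, parts (3) and (1) give
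\[
|f-\tilde f|\le\frac4d+2e^{-d}\le\frac12,\qquad\|f-\tilde f\|\le e^r+48e^{r+5d}\log^5k\le\frac12e^{r+6d}.
\]
Thus $b_{r+6d}(f-\tilde f)\le\frac12$, while (2) gives $a_{r+6d+k_2}(T^i\tilde f)\le96\,\omega_j(k_2)\log^5k$.

Start with $g$ and $r=k_1$, and apply this step $n$ times, each time to the remainder from the previous step. The smoothed pieces contribute at most $192\,\omega_j(k_2)\,b_{k_1}(g)\log^5k$ to the left side. The last remainder contributes at most $K2^{-n}b_{k_1}(g)$.
\end{proof}

\begin{lemma}\label{lem:omega}
Let $0<c<1/(2\log2)$ and $\eta>0$. There is $A\ge1$ such that
\[
\omega_j(k)\le Aj^{1+\eta}e^{-c\log^2k}\qquad(j,k\ge1).
\]
\end{lemma}

\begin{proof}
We first show that, for large $k$ and all integers $m,j\ge1$,
\begin{equation}\label{eq:recursion}
\omega_{mj}(k)\le C_1m\Big(\omega_j(k-3\ell)+\frac{\log^8k}{k}\,\omega_{mj}\big(\tfrac k2-\ell\big)+2^{-\log^3k}\Big),
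\end{equation}
where $C_1$ depends only on $K$.

Let $\|f\|\le1$ and $n\le mj$. Write $T^n=S_m\cdots S_1$, where each $S_i$ is a power of $T$ with exponent between $0$ and $j$. Let $u_0=f$. For $1\le i\le m$, let $u_i$ be the smoothing of $S_i\cdots S_1f$ given by Lemma \ref{lem:smooth} with $d=\ell/4$ and $\kappa=\ell/2$. Put $w_i=S_iu_{i-1}-u_i$. Then
\[
T^nf=u_m+\sum_{i=1}^mS_m\cdots S_{i+1}w_i .
\]
By parts (2) and (4) of that lemma, $a_k(u_m)\le C\omega_j(k-\ell)$, and each $w=w_i$ satisfies
\[
|w|\le C/\ell,\qquad a_{r+\ell}(w)\le C\omega_j(r)\quad(r\ge0).
\]
Choose $g_1$ and $g_2$ realizing $a_{k/2}(w)$ and $a_{k-2\ell}(w)$ within a factor $2$. Then
\begin{gather*}
b_{k/2}(g_1)\le3|w|\le C/\ell,\qquad
b_{k-2\ell}(g_2-g_1)\le4a_{k/2}(w)\le C\omega_j(\tfrac k2-\ell),\\
|w-g_2|\le2a_{k-2\ell}(w)\le C\omega_j(k-3\ell).
\end{gather*}
Apply $S_m\cdots S_{i+1}$ to the three terms of $w=g_1+(g_2-g_1)+(w-g_2)$, and estimate $a_k$. For the first term use Lemma \ref{lem:band} with $(k_1,k_2)=(\frac k2,\frac k2-\ell)$. For the second use it with $(k_1,k_2)=(k-2\ell,\ell)$, together with \eqref{eq:jackson}. For the third use $a_k\le|\cdot|$. Summing over $i$ gives \eqref{eq:recursion}.

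Now let $\sigma(k)=e^{-c\log^2k}$, and fix $m\ge2$ with $4C_1m\le m^{1+\eta}$. As $k\to\infty$,
\[
\frac{\sigma(k-3\ell)}{\sigma(k)}\to1,\qquad\frac{\sigma(\frac k2-\ell)}{\sigma(k)}=k^{2c\log2+o(1)}.
\]
Since $2c\log2<1$, there is $k_0$ such that, for $k\ge k_0$, \eqref{eq:recursion} holds and
\[
\sigma(k-3\ell)\le2\sigma(k),\quad C_1m\frac{\log^8k}k\,\sigma(\tfrac k2-\ell)\le\frac{\sigma(k)}4,\quad C_1m2^{-\log^3k}\le\frac{\sigma(k)}4 .
\]
We have $\omega_j\le K$ and $\omega_1(k)\le Ce^{-k}$. So we can choose $A\ge1$ such that
\[
\omega_{m^i}(k)\le Am^{i(1+\eta)}\sigma(k)
\]
whenever $i=0$ or $1\le k\le k_0$. The same inequality follows for all $i$ and $k$ from \eqref{eq:recursion}, by induction on $i$ and, for fixed $i$, on $\lceil k\rceil$. Indeed, the three terms in \eqref{eq:recursion} contribute at most $\frac12$, $\frac14$ and $\frac14$ of the required bound. Monotonicity in $j$ finishes the proof.
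\end{proof}

\begin{props}\label{pro:radius}
Under \eqref{eq:power}, the spectral radius of $T$ on $Z_t$ satisfies
\[
\log r(T|Z_t)\le2^{-(\frac12-o(1))\log_2^2|t|}\qquad(t\to0).
\]
\end{props}

\begin{proof}
Fix $0<c<1/(2\log2)$ and an integer $n\ge1$. For small $t\neq0$, put
\[
t_i=2^{n-i}t\quad(0\le i\le n),\qquad k=1/|t_0|,\qquad m=\big\lfloor e^{c\log^2k/(n+3)}\big\rfloor .
\]
Lemma \ref{lem:omega} with $\eta=1/n$ gives $\omega_{m^n}(k)\le Am^{-2}$. We claim that $\|T^{m^i}\|_{Z_{t_i}}\le M_i$ for $0\le i\le n$, with constants $M_i$ independent of $t$. This is clear for $i=0$.

Assume the claim for some $i<n$. Let $S=T^{m^i}$ and $\|f\|\le1$. Put $u_0=f$, and for $1\le l\le m$ choose $u_l$ with
\[
|S^lf-u_l|+e^{-k}\|u_l\|\le2Am^{-2}.
\]
Then $b_k(u_l)\le C$, so log-convexity gives $|u_l|_s\le C$ for $|s|\le1/k$. The functions $w_l=Su_{l-1}-u_l$ therefore satisfy $|w_l|\le Cm^{-2}$ and $|w_l|_{t_i}\le C(M_i+1)$. Since $t_{i+1}=t_i/2$, log-convexity gives $|w_l|_{t_{i+1}}\le C_i/m$.

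Evaluate the identity $S^lf=u_l+\sum_{l'=1}^lS^{l-l'}w_{l'}$ at $t_{i+1}$, and take the supremum over $f$. For the operator norms on $Z_{t_{i+1}}$ we get
\[
\|S^l\|\le C+\frac{C_i}m\sum_{l'=0}^{l-1}\|S^{l'}\|\qquad(1\le l\le m).
\]
Hence $\|S^m\|\le Ce^{C_i}$, and the claim is proved.

It follows that
\[
\log r(T|Z_t)\le m^{-n}\log M_n\le\exp\Big(-\Big(\frac{cn}{n+3}-o(1)\Big)\log^2|t|\Big).
\]
Since $c$ and $n$ were arbitrary, this is the assertion.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:type}
Let $(X_0,X_1)$ be a compatible couple, let $0<\theta<1$, and suppose that $dX_\theta$ is trivial.

\textit{a)} If some $X_t$, $0\le t\le1$, has type $p$, then $X_\theta$ has type $p$.

\textit{b)} If $X_\theta$ has type $p$, then
\[
\frac1{p_{X_t}}\le\frac1p+2^{-(\frac12-o(1))\log_2^2|t-\theta|}\qquad(t\to\theta).
\]
\end{theorem}

\begin{proof}
\textit{a)} Apply Lemma \ref{lem:matrix} to the matrices that define type $p$.

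\textit{b)} Let $\Omega$ be the probability space of sequences $(\eps^1,\eps^2,\dots)$ of independent random elements of $\{\pm1\}^{\N_0}$. Give $\N_0$ the counting measure. On $L_2(\Omega\times\N_0;X)$ define
\[
(Df)(\eps^1,\eps^2,\dots;i)=\eps^1_{2i}f(\eps^2,\dots;2i)+\eps^1_{2i+1}f(\eps^2,\dots;2i+1).
\]
The $i$-th coordinate of $D^jf$ is the sum of the vectors $f(\eps^{j+1},\dots;l)$, for $2^ji\le l<2^j(i+1)$, multiplied by independent signs that depend only on $\eps^1,\dots,\eps^j$. Hence $\|D^j\|$ is the best constant $\tau$ in
\[
\E\Big\|\sum_{l=1}^{2^j}\eps_lx_l\Big\|^2\le\tau^2\sum_{l=1}^{2^j}\|x_l\|^2 .
\]
Let $T=2^{1/2-1/p}D$. If $X$ has type $p$, then $T$ is power bounded, by the inequalities of Kahane and H\"older. For any nonzero $X$ we have $r(T)\ge2^{1/p_X-1/p}$. This follows from \eqref{eq:MP} in infinite dimensions and is clear otherwise.

Choose $\delta>0$ with $0<\theta-\delta<\theta+\delta<1$, and consider the scale
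\[
Z_s=L_2(\Omega\times\N_0;X_{\theta+\delta s}),\qquad -1\le s\le1.
\]
Take $\Phi$ from Lemma \ref{lem:lift}. For a simple function $x=\sum1_{A_i}x_i\in Z_0$ with disjoint $A_i$, the Calder\'on function $z\mapsto\sum1_{A_i}\Phi x_i(\theta+\delta z)$ has norm at most $K\|x\|$. Its value and derivative at $0$ are linear in $x$. They therefore define a bounded linear right inverse $Z_0\to dZ_0$.

On elementary tensors, this right inverse acts on the vector factor and $T$ acts on the scalar factor, so the two commute. Thus $T$ on $dZ_0$ is similar to $T\oplus T$ on $Z_0\oplus Z_0$, and \eqref{eq:power} holds. Proposition \ref{pro:radius} gives the result, the factor $\delta$ being absorbed in the $o(1)$.
\end{proof}

\section{Cotype and extensions induced by interpolation}\label{sec:cotype}

Dualizing an extension turns subspaces into quotients, so it does not yield a criterion for singularity. Instead, we take Rademacher coefficients in \eqref{eq:tree}. For $f:\{\pm1\}^n\to X$ write $\hat f(i)=\E\,\eps_if$. Pairing with $\sum\eps_ix_i^*$ shows that
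\begin{equation}\label{eq:coeff}
\sum_{i=1}^n\|\hat f(i)\|\le\beta_n(X^*)\max\|f\|.
\end{equation}

\begin{lemma}\label{lem:coseries}
Under the hypotheses of Lemma \ref{lem:series}, there is $c>0$ such that, for all $z\ne z_0$ near $z_0$,
\[
\sum_{k\ge0}2^{-k(1-1/q_W)}\beta_{2^k}(X_z^*)\ge\frac c{|z-z_0|^2}.
\]
\end{lemma}

\begin{proof}
Define $u_I$ and $d_I$ by \eqref{eq:tree}, now with $r=q_W$. The bounds \eqref{eq:treebounds} still hold. If $i\in I'$, then $u_{I''}$ does not depend on $\eps_i$. Therefore
\[
n^{1/r}\hat u_{\{1,\dots,n\}}(i)=\Phi x_i(z)+\sum_{I\ni i,\ |I|>1}|I|^{1/r}\hat d_I(i).
\]
Since $\|\Phi x_i(z)\|_z\ge\frac14$, averaging over $i$ and using \eqref{eq:coeff} gives
\[
\tfrac14\le K2^{-m(1-1/r)}\beta_{2^m}(X_z^*)+3K\rho^2\sum_{k=1}^m2^{-k(1-1/r)}\beta_{2^k}(X_z^*).
\]
We conclude as in Lemma \ref{lem:series}.
\end{proof}

\begin{theorem}\label{thm:cosub}
Let $2<q<\infty$.

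\textit{a)} Let $(X_z)$ be an analytic family. Suppose that $z_m\to z_0$, that $X_{z_m}^*$ has type $q_m'$ with constant $K_m$, where $q_m<q$, and that $K_m|z_m-z_0|^2=o(q-q_m)$. Then $dX_{z_0}$ is nontrivial on every infinite dimensional closed subspace $W$ with $q_W\ge q$.

\textit{b)} Let $(X_0,X_1)$ be a compatible couple. Suppose that $X_\theta$ has cotype $q$, and that some $X_t$, $0\le t\le1$, is B-convex and has a cotype smaller than $q$. Then $dX_\theta$ is nontrivial on every infinite dimensional closed subspace $W$ with $q_W=q$. It is singular if all such subspaces satisfy $q_W=q$.
\end{theorem}

\begin{proof}
\textit{a)} At $z_m$ the series of Lemma \ref{lem:coseries} is at most $CK_m/(q-q_m)$.

\textit{b)} We may assume that $t\ne\theta$. The space $X_\theta$ is B-convex, because type interpolates. By Pisier's theorem, $X_\theta^*$ has type $q'$ and $X_t^*$ has a larger type. Interpolate between these two, and apply \textit{a)} with $z_m$ between $\theta$ and $t$.
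\end{proof}

\begin{theorem}\label{thm:cotype}
Let $(X_0,X_1)$ be a compatible couple with $dX_\theta$ trivial.

\textit{a)} If some $X_t$, $0\le t\le1$, is B-convex and has cotype $q$, then $X_\theta$ has cotype $q$.

\textit{b)} If $X_\theta$ is B-convex and has cotype $q$, then
\[
\frac1{q_{X_t}}\ge\frac1q-2^{-(\frac12-o(1))\log_2^2|t-\theta|}\qquad(t\to\theta).
\]
\end{theorem}

\begin{proof}
\textit{a)} The space $X_t^*$ has type $q'$. By Lemma \ref{lem:matrix}, applied to the transposed matrices, so does $X_\theta^*$.

\textit{b)} Repeat the proof of Theorem \ref{thm:type}\,\textit{b)} with $p=q'$, replacing $D$ by the adjoint $D^*$ of the scalar operator $D$. The norm of $(D^*)^j$ on $L_2(X)$ equals that of $D^j$ on $L_2(X^*)$, so we obtain the stated bound for $1/p_{X_t^*}-1/q'$. Finally, $1/q_{X_t}\ge1-1/p_{X_t^*}$.
\end{proof}

Part \textit{a)} contains \cite[Theorem 3.4]{Co}. It needs neither reflexivity, nor density, nor any equation between the indices.

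\section{Examples}\label{sec:examples}

\subsection{The classical scales}

For $(\ell_\infty,\ell_1)$, $(L_\infty,L_1)$ and the Schatten scale we have $1/p_{X_t}=\max\{\frac12,t\}$ on $(0,1)$. Theorems \ref{thm:type} and \ref{thm:cotype} show that the extension is nontrivial at every $\theta$, including $\theta=\frac12$. Corollary \ref{cor:sub} and Theorem \ref{thm:cosub} show that the Kalton--Peck extension of $\ell_p$ is singular for $p\ne2$. These facts are known, but nontriviality at $\theta=\frac12$ and singularity for $p>2$ are not covered by the criteria of \cite{Co}.

\subsection{Sequence spaces generated by an operator}\label{sec:machine}

We use a vector valued variant of Orlicz sequence spaces. Such spaces were connected with twisted sums in \cite{ACK}.

Let $E_t=\{y:e^{\mu+t\nu}y\in\ell_2(\Gamma)\}$, where $\mu$ and $\nu$ are real functions on a countable set $\Gamma$. Let $N$ be multiplication by $\nu$. For $y\in E_\theta$, the Calder\'on function $e^{(\theta-z)N}y$ has norm $\|y\|_{E_\theta}$ in $E_{\re z}$. In particular, $N$ maps $E_\theta$ boundedly into $E_0+E_1$.

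Let $R$ be an invertible operator on the couple $(E_0,E_1)$, let $\alpha\in\R$, and put $R_z=e^{\alpha z}R$. Assume that, for $t=0,1$ and hence for all $t\in[0,1]$,
\begin{equation}\label{eq:growth}
\|R_t^j\|_{E_t}\le M\max\{e^{j/4},e^j\}\qquad(j\in\Z).
\end{equation}
A \emph{profile} is a family $(j_i)_{i\in I}$ of nonnegative integers, with $I\subset\N$ finite and $\sum e^{-j_i}\le1$. For a sequence $x=(x_i)$ in $E_t$, put
\[
\|x\|_t=\sup\sum_{i\in I}e^{-j_i}\|R_t^{j_i}x_i\|_{E_t},
\]
the supremum being taken over all profiles. Let $X_t$ be the closure of the finitely supported sequences in the Banach space of sequences of finite norm. A sequence whose only nonzero entry is $y$ has norm between $\|y\|$ and $M\|y\|$.

\begin{lemma}\label{lem:profile}
Let $x\in X_t$ be finitely supported.
\begin{enumerate}
\item If $(j_i)$ is a profile on a set containing the support of $x$, then
\[
\|x\|_t\le2M\Big(\sum e^{-j_i}\|R_t^{j_i}x_i\|^4\Big)^{1/4}.
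\]
\item There is a profile on the support of $x$ with $\max_i\|R_t^{j_i}x_i\|\le3\|x\|_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For another profile $(k_i)$, condition \eqref{eq:growth} gives
\[
e^{-k_i}\|R_t^{k_i-j_i}\|\le M\big(e^{-3k_i/4}e^{-j_i/4}+e^{-j_i}\big).
\]
Now use H\"older's inequality.

(2) Assume that $\|x\|_t=1$. For $i$ in the support, let $k_i$ be the least $k\ge0$ with $\|R_t^kx_i\|>3$. It exists by \eqref{eq:growth}, and $k_i\ge1$. By the definition of the norm, any subfamily with $\sum e^{-k_i}\le1$ actually has $\sum e^{-k_i}\le\frac13$. Adding one index at a time, we see that the whole sum is at most $\frac13$. Take $j_i=k_i-1$.
\end{proof}

In particular, suppose that $\|R_t^jy\|$ is uniformly equivalent to $e^{j/p}\|y\|$ for $j\geq0$. Then (2) and H\"older's inequality show that $X_t=\ell_p(E_t)$ with equivalent norms.

\begin{props}\label{pro:machine}
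\textit{a)} The couple $(X_0,X_1)$ is regular, and $[X_0,X_1]_\theta=X_\theta$ with equivalent norms.

\textit{b)} For $1\le p\le2$, the space $X_t$ has type $p$ if and only if $A:=\sup_{j\ge0}e^{-j/p}\|R_t^j\|_{E_t}$ is finite. The type constant is then at most $CA$, where $C$ depends only on $M$. Moreover,
\[
\frac1{p_{X_t}}=\max\Big\{\frac12,\log r(R_t|E_t)\Big\},\qquad\frac1{q_{X_t}}\le-\log r(R_t^{-1}|E_t).
\]

\textit{c)} Suppose that $\alpha=0$ and that $N-B$ commutes with $R$ for some bounded operator $B$ on $E_\theta$. Then $dX_\theta$ is trivial.
\end{props}

\begin{proof}
\textit{a)} Finitely supported sequences in $E_0\cap E_1$ are dense in every $X_t$ and in $X_0\cap X_1$. They are therefore dense in $[X_0,X_1]_\theta$, and it suffices to compare the norms of finitely supported sequences.

For $f\in\F$ and any profile, the function $z\mapsto(e^{-j_i}R_z^{j_i}f(z)_i)_{i\in I}$ is a Calder\'on function for $(\ell_1^I(E_0),\ell_1^I(E_1))$ of norm at most $\|f\|$. Hence $\|f(\theta)\|_\theta\le\|f\|$. Conversely, given $x$, take the profile of Lemma \ref{lem:profile}(2) at $\theta$, and put
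\[
F(z)_i=R_z^{-j_i}e^{(\theta-z)N}R_\theta^{j_i}x_i .
\]
Then $F(\theta)=x$, and $\|F\|\le6M\|x\|_\theta$ by Lemma \ref{lem:profile}(1). We record that
\begin{equation}\label{eq:derivative}
F'(\theta)_i=-\alpha j_ix_i-R^{-j_i}NR^{j_i}x_i .
\end{equation}

\textit{b)} Let $n=\lfloor e^j\rfloor$. A sequence with $n$ entries $\pm y$, and all others zero, has norm between $\frac12\|R_t^jy\|$ and $2M\|R_t^jy\|$. So type $p$ implies $A<\infty$, and cotype $q$ implies $\|R_t^{-j}\|\le Ce^{-j/q}$.

Suppose that $A<\infty$. Then $\|R_t^j\|^p\le(MA)^p(1+e^j)$ for all $j\in\Z$. Let $x^1,\dots,x^n$ be finitely supported, with norms $a_l$ satisfying $\sum a_l^p=1$. Let $(j_{li})_i$ be the profile of $x^l$ from Lemma \ref{lem:profile}(2). For $i$ in the union of the supports, put
\[
\lambda_i=\sum_{l:\,x^l_i\ne0}a_l^pe^{-j_{li}},\qquad j_i=\lceil-\log\lambda_i\rceil .
\]
Then $(j_i)$ is a profile, and
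\[
\sum_l\|R_t^{j_i}x_i^l\|^p\le(3MA)^p\sum_{l:\,x^l_i\ne0}a_l^p(1+e^{j_i-j_{li}})\le(3MA)^p(1+e).
\]
Since $E_t$ is a Hilbert space, $\E\|\sum_l\eps_lR_t^{j_i}x^l_i\|^4\le CA^4$ for each $i$. Lemma \ref{lem:profile}(1) now gives $\E\|\sum_l\eps_lx^l\|_t\le CA$. The statements on the indices follow.

\textit{c)} For finitely supported $x$, formula \eqref{eq:derivative} becomes $F'(\theta)=-Lx-y$, where
\[
(Lx)_i=(N-B)x_i,\qquad y_i=R^{-j_i}BR^{j_i}x_i .
\]
Lemma \ref{lem:profile} gives $\|y\|_\theta\le6M\|B\|\|x\|_\theta$. Hence the linear map $x\mapsto(x,-Lx)=(x,F'(\theta))+(0,y)$ is bounded into $dX_\theta$. It extends to a right inverse of the quotient map.
\end{proof}

\subsection{Sharpness of the subspace criterion}\label{sec:jordan}

Take $E_t=\C^2$ with basis $u_1,u_2$, and take $N=0$. Let $Uu_1=u_1$ and $Uu_2=u_1+u_2$. Put $R_t=e^{1/p(t)}U$, where $1/p(t)=\frac12+\frac t4$, so that $\alpha=\frac14$. Then \eqref{eq:growth} holds. By Proposition \ref{pro:machine} we have $p_{X_t}=p(t)$, and for $r<p(t)$ the space $X_t$ has type $r$ with constant at most $C/(p(t)-r)$.

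Fix $\theta$ and let $p=p(\theta)$. The sequences with values in $\C u_1$ form a subspace $W\simeq\ell_p$ of $X_\theta$. For finitely supported $x=(\xi_iu_1)$, with profile $(j_i)$ from Lemma \ref{lem:profile}(2), put $\tilde x=(\xi_iU^{-j_i}u_2)$. Then $\|\tilde x\|_\theta\le6M\|x\|_\theta$. Since $U^{-j}u_2=u_2-ju_1$, formula \eqref{eq:derivative} reads
\[
F'(\theta)=\alpha\tilde x-\alpha(\xi_iu_2)_i .
\]
The first term is bounded and the second is linear in $x$. Thus $dX_\theta$ is trivial on $W$, although $p_W=p$.

Now take $\delta_m\downarrow0$, $z_m=\theta-2\delta_m$ and $p_m=p(\theta-\delta_m)$. The type $p_m$ constant of $X_{z_m}$ is $K_m=O(1/\delta_m)$, so $K_m|z_m-\theta|^2=O(p_m-p)$. Hence $o$ cannot be replaced by $O$ in Theorem \ref{thm:sub}.

The second coordinate defines a bounded map $X_\theta\to\ell_p$ with kernel $W$, and the vectors $\tilde x$ show that this map is onto. So $X_\theta$ is an extension of $\ell_p$ by itself, and each of its infinite dimensional closed subspaces contains $\ell_p$. All these subspaces therefore have type index $p$, and yet $dX_\theta$ is not singular. In Corollary \ref{cor:sub}, the assumption that $X_\theta$ has type $p$ thus cannot be weakened to $p_{X_\theta}=p$.

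\subsection{A bidiagonal matrix}\label{sec:matrix}

The remaining examples rest on a matrix whose diagonal runs through a Cantor set. The set is a generalized Julia set of the kind introduced by Goncharov \cite{Go}, whose polynomial extremal properties are studied in \cite{GH,AG}. We prove the estimates that we need. Put
\[
c_n=10^3\,2^n(n+1)^2,\qquad r_n=2c_n\Big/\prod_{j<n}(2c_j).
\]
Then $c_{n+1}\le8c_n$, $r_{n+1}\le r_n/250$ and $\log_2r_n=-(\frac12+o(1))n^2$.

\begin{lemma}\label{lem:cantor}
There is a bounded real sequence $(v_k)_{k\ge0}$ of distinct points, with closure $\mathcal C$, and there is a real function $g$ on $\C\setminus\mathcal C$, such that:
\begin{enumerate}
\item the numbers $\gamma_d=\sup_k\prod_{i=1}^d|v_k-v_{k+i}|^{-1}$ satisfy $\sum_{d\ge1}d\gamma_d\le\frac12$;
\item for every finite interval $I\subset\N_0$ and every $\lambda\notin\mathcal C$,
\[
\Big|\sum_{i\in I}\log|\lambda-v_i|-|I|\,g(\lambda)\Big|\le\frac C{\dist(\lambda,\mathcal C)};
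\]
\item if $\lambda\notin\mathcal C$ and $|\lambda-v_k|\le r_n$ for some $k$, then $g(\lambda)\le2^{-n}\log(12c_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k_0,k_1,\dots$ be the binary digits of $k$. The maps $w\mapsto\pm\sqrt{c_n^2+w}$ send $[-2c_{n+1},2c_{n+1}]$ into $\{c_n-16\le|w|\le c_n+16\}$, with Lipschitz constant at most $1/c_n$. Hence there is a unique solution of
\[
w_n(k)=(-1)^{k_n}\sqrt{c_n^2+w_{n+1}(k)},\qquad|w_n(k)|\le2c_n\qquad(n\ge0).
\]
The number $w_n(k)$ depends only on the digits $k_j$ with $j\ge n$. Set $v_k=w_0(k)$, $P_0(\lambda)=\lambda$ and $P_{n+1}=P_n^2-c_n^2$. Then $P_n(v_k)=w_n(k)$.

Suppose that $k-l$ is an odd multiple of $2^n$. Then $w_j(k)$ and $w_j(l)$ have the same sign for $j<n$ and opposite signs for $j=n$. Moreover,
\[
w_n(k)-w_n(l)=(v_k-v_l)\prod_{j<n}\big(w_j(k)+w_j(l)\big).
\]
Since $\sum16/c_j<0.04$, it follows that
\begin{equation}\label{eq:distance}
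r_n/2\le|v_k-v_l|\le2r_n .
\end{equation}
Let $D$ be the dyadic interval of length $2^n$ that contains $k$. Comparing roots, and then differentiating at $v_k$, we get
\begin{gather}
\prod_{l\in D}(\lambda-v_l)=P_n(\lambda)-w_n(k),\label{eq:roots}\\
\frac{c_n}{r_n}\le\prod_{l\in D\setminus\{k\}}|v_k-v_l|=\prod_{j<n}2|w_j(k)|\le\frac{4c_n}{r_n}.\label{eq:product}
\end{gather}
By \eqref{eq:distance},
\[
\sum_{l\in D\setminus\{k\}}\frac{2r_n}{|v_k-v_l|}\le\sum_{j<n}2^{n-j+1}\frac{r_n}{r_j}<\frac1{50}.
\]
So if each difference $v_k-v_l$ is moved by at most $2r_n$, the product in \eqref{eq:product} changes by a factor between $\frac12$ and $2$.

(1) Split $\{k+1,\dots,k+d\}$ into consecutive intervals whose lengths are the powers of $2$ in the binary expansion of $d$, in decreasing order. Consider the interval $I$ of length $2^n$. Its last element differs from $k$ by an odd multiple of $2^n$. Its other elements are congruent modulo $2^n$ to the distinct elements of $D\setminus\{k\}$. Therefore
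\[
\prod_{i\in I}|v_k-v_i|\ge\frac{r_n}2\cdot\frac{c_n}{2r_n}=\frac{c_n}4 .
\]
Grouping the integers $d$ by their leading binary digit gives
\[
\sum_dd\gamma_d\le\sum_n2^{n+1}\frac4{c_n}\prod_{j<n}\Big(1+\frac4{c_j}\Big)<\frac12 .
\]

(2) Let $\delta=\dist(\lambda,\mathcal C)$. The function $v\mapsto\log|\lambda-v|$ is $1/\delta$-Lipschitz on $\mathcal C$. By \eqref{eq:distance}, the averages of $\log|\lambda-v_i|$ over any two intervals of length $2^n$ differ by at most $2r_n/\delta$. Hence the averages over $[0,2^n)$ converge to a limit $g(\lambda)$, and every average over an interval of length $2^n$ is within $2r_n/\delta$ of $g(\lambda)$. Split $I$ into intervals whose lengths are distinct powers of $2$, and use $\sum2^nr_n<\infty$.

(3) By \eqref{eq:roots}, \eqref{eq:product} and the remark after them, $|P_n(\lambda)-w_n(k)|\le8c_n$. Thus $\prod_{l\in D'}|\lambda-v_l|\le12c_n$ for every dyadic interval $D'$ of length $2^n$, again by \eqref{eq:roots}. The bound on $g(\lambda)$ follows.
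\end{proof}

Let $\h_\tau=\{y:(e^{\tau k}y_k)_{k\ge0}\in\ell_2\}$, with unit vectors $\mathbf e_k$. A lower triangular matrix $A$ satisfies
\begin{equation}\label{eq:diagonals}
\|A\|_{\h_\tau}\le\sum_{d\ge0}e^{\tau d}\sup_k|A_{k+d,k}|.
\end{equation}
Define $V\mathbf e_k=v_k\mathbf e_k$ and $N_0\mathbf e_k=k\mathbf e_k$, and put
\[
H\mathbf e_k=v_k\mathbf e_k+\mathbf e_{k+1},\qquad G\mathbf e_k=\sum_{d\ge0}\Big(\prod_{i=1}^d(v_k-v_{k+i})^{-1}\Big)\mathbf e_{k+d}.
\]
In the algebra of lower triangular matrices we have $H=GVG^{-1}$. Let
\[
B_0=(N_0G-GN_0)G^{-1}.
\]
Then $N_0-B_0=GN_0G^{-1}$ commutes with $H$. By Lemma \ref{lem:cantor}(1) and \eqref{eq:diagonals},
\begin{equation}\label{eq:B}
\|G-1\|_{\h_\tau}\le\tfrac12,\qquad\|B_0\|_{\h_\tau}\le e^\tau\qquad(\tau\le0).
\end{equation}
Finally, for $\lambda\notin\mathcal C$, the matrix inverse of $\lambda-H$ has entries
\begin{equation}\label{eq:resolvent}
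\big((\lambda-H)^{-1}\big)_{k+d,k}=\prod_{i=k}^{k+d}(\lambda-v_i)^{-1}.
\end{equation}

\subsection{Prescribing the type}

\begin{theorem}\label{thm:convex}
Let $\varphi:[0,1]\to[\frac12,1]$ be convex. There is a regular couple such that $1/p_{X_t}=\varphi(t)$ for all $t\in[0,1]$, and $dX_\theta$ is trivial at every $\theta\in(0,1)$ where $\varphi$ attains its minimum. Moreover, $X_t$ has type $p_{X_t}$ whenever $\varphi(t)>\inf\varphi$.
\end{theorem}

\begin{proof}
Let $a=\inf\varphi$. If $a=1$, take $X_0=X_1=\ell_1$. Otherwise, list the following affine functions as $(\tau_m)_{m\ge1}$:
\begin{itemize}
\item a supporting line of $\varphi-a$ at each rational point of $(0,1)$, repeated infinitely often;
\item the functions $\varphi(0)-a-nt$ and $\varphi(1)-a-n(1-t)$, for $n\ge1$, once each.
\end{itemize}
For each $t\in[0,1]$ we have $\limsup_m\tau_m(t)=\varphi(t)-a$, and $\tau_m(t)\le\varphi(t)-a$ for all but finitely many $m$. Also, $\tau_m\le\frac12$ on $[0,1]$.

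Let $\h_\tau^m$ be the span of $\mathbf e_0,\dots,\mathbf e_m$ in $\h_\tau$. Compression to this space is multiplicative on lower triangular matrices and does not increase norms. Consider the Hilbert sum
\[
E_t'=\bigoplus_{m\ge1}\bigoplus_{l=0}^m\h^m_{\tau_m(t)} .
\]
Let $Q$ map the summand $(m,l)$ to the summand $(m,l+1)$ by $H-v_l$ when $l<m$, and let $Q$ vanish on the summand $(m,m)$. The blocks of $Q^j$ are the compressions of the matrices $\Pi(H)$, where $\Pi(\lambda)=\prod_{i=l}^{l+j-1}(\lambda-v_i)$ and $l+j\le m$. The $(j,0)$ entry of $\Pi(H)$ is $1$. Hence
\begin{equation}\label{eq:lower}
\|Q^j\|_{E_t'}\ge\sup_{m\ge j}e^{j\tau_m(t)}\ge e^{j(\varphi(t)-a)}.
\end{equation}

Fix $b>0$. By Lemma \ref{lem:cantor}(3), there is a contour surrounding $\mathcal C$ on which $g\le b/2$. By \eqref{eq:resolvent} and Lemma \ref{lem:cantor}(2), for $d\le j$,
\[
|\Pi(H)_{k+d,k}|=\Big|\frac1{2\pi i}\oint\frac{\Pi(\lambda)\,d\lambda}{\prod_{i=k}^{k+d}(\lambda-v_i)}\Big|\le C_be^{b(j-d)/2}.
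\]
The entries with $d>j$ vanish. By \eqref{eq:diagonals}, $\|\Pi(H)\|_{\h_\tau}\le C_be^{bj}$ for all $\tau\le b$. Finitely many values of $m$ affect only finitely many powers of $Q$. Therefore
\begin{equation}\label{eq:upper}
\|Q^j\|_{E_t'}\le C_{b,t}\,e^{bj}\qquad\text{whenever }b>0\text{ and }b\ge\varphi(t)-a .
\end{equation}

We next replace $Q$ by an invertible operator. Let $E_t=\ell_2(\Z;E_t')$. Let $S$ be the shift $n\mapsto n+1$, and let $\pi_{n,n'}$ be the matrix unit that sends coordinate $n'$ to coordinate $n$. Put
\[
\widehat Q=S+Q\pi_{0,0},\qquad\text{so that}\qquad\widehat Q^{-1}=S^{-1}-Q\pi_{-1,1}.
\]
In the expansion of $\widehat Q^{-j}$, every term containing two factors $Q\pi_{-1,1}$ vanishes. Hence $\|\widehat Q^{-j}\|\le1+j\|Q\|$. The only nonzero terms in the expansion of $\widehat Q^j$ are $S^j$ and the terms $S^uQ^l\pi_{0,0}S^w$ with $u+l+w=j$ and $l\ge1$. Hence
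\[
\|Q^j\|\le\|\widehat Q^j\|\le1+\sum_{l=1}^j(j-l+1)\|Q^l\|.
\]
So \eqref{eq:lower} and \eqref{eq:upper} also hold for $\widehat Q$.

Apply Section \ref{sec:machine} with $R=e^a\widehat Q$ and $\alpha=0$. Condition \eqref{eq:growth} follows from $a\ge\frac12$ and from \eqref{eq:upper} with $b=1-a$. We have $\log r(R|E_t)=\varphi(t)$, and $\|R^j\|_{E_t}\le Ce^{j\varphi(t)}$ when $\varphi(t)>a$. Proposition \ref{pro:machine}\,\textit{b)} gives the assertions about type.

Finally, let $\varphi(\theta)=a$ with $0<\theta<1$, and let $s_m$ be the slope of $\tau_m$. On the summands with index $m$, the operator $N$ acts as $s_mN_0$. Let $B$ act there as $s_mB_0$. Then $N-B$ commutes with $R$. For all but finitely many $m$ we have $\tau_m(\theta)\le0$. For these $m$, estimate \eqref{eq:B} and the bound $\tau_m\le\frac12$ give
\[
\|s_mB_0\|_{\h_{\tau_m(\theta)}}\le|s_m|e^{\tau_m(\theta)}\le|s_m|e^{\frac12-|s_m|\min\{\theta,1-\theta\}}\le C.
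\]
The remaining blocks are copies of finitely many finite matrices. So $B$ is bounded on $E_\theta$, and $dX_\theta$ is trivial by Proposition \ref{pro:machine}\,\textit{c)}.
\end{proof}

\subsection{The exact rate}

\begin{theorem}\label{thm:rate}
For every $\theta\in(0,1)$ there is a regular couple such that $X_\theta\simeq\ell_2$, $dX_\theta$ is trivial, and both $1/p_{X_t}-1/2$ and $1/2-1/q_{X_t}$ are equal to
\[
2^{-(\frac12+o(1))\log_2^2|t-\theta|}\qquad(t\to\theta).
\]
\end{theorem}

\begin{proof}
Let $E_t=\h_{t-\theta}\oplus\h_{\theta-t}$, so that $N=N_0\oplus(-N_0)$. Choose $\delta>0$ with $\delta\|H\|_{\h_\tau}\le\frac14$ for $|\tau|\le1$. Let $R$ act as $\exp(\frac12+i\delta H)$ on both summands, and take $\alpha=0$. Then \eqref{eq:growth} holds.

On $\h_0$, the operators $\exp(ij\delta H)=G\exp(ij\delta V)G^{-1}$, $j\in\Z$, are uniformly bounded by \eqref{eq:B}. Hence $X_\theta=\ell_2(E_\theta)$. Proposition \ref{pro:machine}\,\textit{c)}, with $B=B_0\oplus(-B_0)$, shows that $dX_\theta$ is trivial.

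Let $\tau=|t-\theta|>0$, and let $n$ be the least integer with $2^{-n}\log(12c_n)<\tau$. Then $n=(1+o(1))\log_2(1/\tau)$. For $\lambda=v_0\pm ir_n$, Lemma \ref{lem:cantor}(3) gives $g(\lambda)<\tau$. By \eqref{eq:resolvent} and Lemma \ref{lem:cantor}(2), the unique sequence $y$ with $(\lambda-H)y=\mathbf e_0$ satisfies $|y_k|\ge c\,e^{-kg(\lambda)}$ for some $c>0$. Thus $y\notin\h_\tau$, and $\lambda$ lies in the spectrum of $H$ on $\h_\tau$.

It follows that the spectrum of $R$ on $E_t$ contains points of modulus $e^{1/2+\delta r_n}$ and $e^{1/2-\delta r_n}$. By Proposition \ref{pro:machine}\,\textit{b)}, both quantities in the statement are at least
\[
\delta r_n=2^{-(\frac12+o(1))\log_2^2\tau}.
\]
The matching upper bounds are Theorems \ref{thm:type}\,\textit{b)} and \ref{thm:cotype}\,\textit{b)}.
\end{proof}

\section{Final Remarks}\label{sec:final}

Corr\^ea \cite[Section 5]{Co} observed that condition \eqref{eq:extremal} cannot simply be omitted from his theorem. His example is not regular, and he left the regular case open. Apply Theorem \ref{thm:convex} with $\varphi(0)=\frac23$, $\varphi(1)=\frac34$ and $\varphi=\frac12$ on $(0,1)$. We obtain a regular couple whose endpoints attain their different type indices $\frac32$ and $\frac43$, while $dX_\theta$ is trivial for every $\theta\in(0,1)$.

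The choice $\varphi(t)=\frac12+\frac12|t-\theta|$ shows that Theorem \ref{thm:type}\,\textit{b)} fails if one assumes only $p_{X_\theta}=p$. When the index is not attained, the function $1/p_{X_t}$ may have a corner at a point where the extension splits.

Our cotype results pass through the type of the dual, and this is why B-convexity appears in them. We leave the general case open.

\begin{question}
If $dX_\theta$ is trivial and no space of the scale is B-convex, what restrictions are there on the function $t\mapsto q_{X_t}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AG} G. Alpan and A. Goncharov, \emph{Orthogonal polynomials for the weakly equilibrium Cantor sets}, Proc. Amer. Math. Soc. \textbf{144} (2016); arXiv:1506.05734.

\bibitem{ACK} G. Androulakis, C. D. Cazacu and N. J. Kalton, \emph{Twisted sums, Fenchel--Orlicz spaces and property (M)}, Houston J. Math. \textbf{24} (1998), 105--126.

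\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem{CCFG} J. M. F. Castillo, W. H. G. Corr\^ea, V. Ferenczi and M. Gonz\'alez, \emph{On the stability of the differential process generated by complex interpolation}, J. Inst. Math. Jussieu \textbf{21} (2022), 303--334.

\bibitem{CFG} J. M. F. Castillo, V. Ferenczi and M. Gonz\'alez, \emph{Singular twisted sums generated by complex interpolation}, Trans. Amer. Math. Soc. \textbf{369} (2017), 4671--4708.

\bibitem{Co} W. H. G. Corr\^ea, \emph{Type, cotype and twisted sums induced by complex interpolation}, J. Funct. Anal. \textbf{274} (2018), 797--825. Numbering as in arXiv:1701.07084.

\bibitem{Cw} M. Cwikel, \emph{Complex interpolation spaces, a discrete definition and reiteration}, Indiana Univ. Math. J. \textbf{27} (1978), 1005--1009.

\bibitem{ELP} P. Enflo, J. Lindenstrauss and G. Pisier, \emph{On the ``three space problem''}, Math. Scand. \textbf{36} (1975), 199--210.

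\bibitem{Go} A. Goncharov, \emph{Weakly equilibrium Cantor-type sets}, Potential Anal. \textbf{40} (2014), 143--161.

\bibitem{GH} A. Goncharov and B. Hatino\u glu, \emph{Widom factors}, Potential Anal. \textbf{42} (2015), 671--680.

\bibitem{Ka} N. J. Kalton, \emph{Differentials of complex interpolation processes for K\"othe function spaces}, Trans. Amer. Math. Soc. \textbf{333} (1992), 479--529.

\bibitem{KM} N. J. Kalton and S. Montgomery-Smith, \emph{Interpolation of Banach spaces}, Handbook of the geometry of Banach spaces, Vol. 2, North-Holland, 2003, 1131--1175.

\bibitem{KO} N. J. Kalton and M. I. Ostrovskii, \emph{Distances between Banach spaces}, Forum Math. \textbf{11} (1999), 17--48.

\bibitem{KP} N. J. Kalton and N. T. Peck, \emph{Twisted sums of sequence spaces and the three space problem}, Trans. Amer. Math. Soc. \textbf{255} (1979), 1--30.

\bibitem{MP} B. Maurey and G. Pisier, \emph{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach}, Studia Math. \textbf{58} (1976), 45--90.

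\bibitem{MS} D. Morales and J. Su\'arez, \emph{Some more twisted Hilbert spaces}, arXiv:2012.06411.

\bibitem{Pi} G. Pisier, \emph{Holomorphic semi-groups and the geometry of Banach spaces}, Ann. of Math. \textbf{115} (1982), 375--392.

\bibitem{RW} R. Rochberg and G. Weiss, \emph{Derivatives of analytic families of Banach spaces}, Ann. of Math. \textbf{118} (1983), 315--347.

\bibitem{Su} J. Su\'arez de la Fuente, \emph{A weak Hilbert space that is a twisted Hilbert space}, J. Inst. Math. Jussieu \textbf{19} (2020), 855--867.

\end{thebibliography}

\end{document}
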